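\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\items}{\mathcal{I}}
\newcommand{\ty}[1]{\mathsf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\ }

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Ratio exactly $5/4$ for pseudo-polynomial strip packing\\ with few wide items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Strip Packing, axis-parallel rectangles are to be packed into a strip of width $W$ using as little height as possible.
Jansen and Rau gave a pseudo-polynomial $(5/4+\eps)$-approximation. No ratio below $5/4$ is possible unless $\mathrm{P}=\mathrm{NP}$, and they asked whether the $\eps$ can be removed.

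We give an algorithm with ratio exactly $5/4$ and running time $(NW)^{\Oh(k)}$.
Here $N$ is the length of the input, and $k$ is the least number such that at most $k$ items are wider than $\gamma W/k$, for an absolute constant $\gamma>0$.
Hence the ratio $5/4$ is attained in pseudo-polynomial time whenever no item is both wide and flat.
If all items are narrow, the exponent is an absolute constant.
The known hard instances are of this kind, so the ratio is optimal.
For instances with many wide and flat items the question remains open.
\end{abstract}

\section{Introduction}

An instance of Strip Packing consists of a strip of width $W\in\mathbb{N}$ and a set $\items$ of $n$ rectangular items.
Item $i$ has width $w(i)\in\{1,\dots,W\}$, height $h(i)\in\mathbb{N}$ and area $a(i)=w(i)h(i)$.
A packing places the items in the strip, without rotation and with disjoint interiors. Its height is the largest $y$-coordinate of an item, and $\OPT$ is the least possible height.
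Pushing the items down and to the left makes all coordinates integral.
For a set $F$ of items, $a(F)$ denotes their total area and $h_{\max}(F)$ their largest height. We write $N$ for the length of the binary encoding of the instance.

We consider algorithms whose running time is polynomial in $N$ and $W$.
Jansen and Rau~\cite{JR19} achieve the ratio $5/4+\eps$ in time $\Oh(n\log n)\cdot W^{\Oh_\eps(1)}$, and a ratio below $5/4$ would imply $\mathrm{P}=\mathrm{NP}$~\cite{HJRS}.
In their conclusion they ask for the ratio $5/4$ itself.
It does not follow from their theorem by integrality, since this needs $\eps$ of order $1/\OPT$, and the exponent grows with $1/\eps$.

We attain the ratio $5/4$ with an exponent that depends only on the number of wide items.

\begin{theorem}\label{thm:main}
There are a constant $\gamma>0$ and an algorithm that computes, for every instance of Strip Packing, a packing of height at most $\frac54\OPT$ in time $(NW)^{\Oh(k)}$.
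Here $k\ge1$ is the least integer such that at most $k$ items are wider than $\gamma W/k$.
\end{theorem}

The heights are arbitrary binary numbers, and the $k$ wide items may have any shape.
For $k=1$, both the ratio and the exponent are free of $\eps$.

\begin{corollary}\label{cor:narrow}
If all items have width at most $\gamma W$, a packing of height at most $\frac54\OPT$ can be found in time $(NW)^{\Oh(1)}$.
\end{corollary}

An area argument bounds $k$ as long as the wide items are not flat. Let $L=\max\{h_{\max}(\items),a(\items)/W\}$, which is at most $\OPT$.

\begin{corollary}\label{cor:flat}
For every $\alpha\in(0,1]$ there are $\mu>0$ and an algorithm with running time $(NW)^{\Oh_\alpha(1)}$ that computes, for every instance, a packing of height at most
\[
\tfrac54\OPT+2a(F)/W+h_{\max}(F),\qquad F=\{i\in\items: w(i)>\mu W,\ h(i)<\alpha L\}.
\]
In particular, the ratio is $5/4$ if $F=\emptyset$. This is the case if all items have height at least $\alpha\OPT$, whatever their widths.
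\end{corollary}

The ratio $5/4$ is optimal in both corollaries unless $\mathrm{P}=\mathrm{NP}$.
From a \textsc{3-Partition} instance with $3z$ numbers, the reduction in~\cite{HJRS} creates items of heights $1$, $2$ and $3$, of total area $4W$, and of width at most $2W/z$. It is strongly NP-hard to decide whether these items fit into height $4$ or need height at least $5$.
They are narrow for large $z$, and $F=\emptyset$ for $\alpha=1/4$.

Our result does not answer the question of Jansen and Rau for all instances. If many items are both wide and flat, then $k$ is unbounded, and we do not know how to reach $5/4$ in pseudo-polynomial time.

\subsection*{Related Work}

\paragraph*{Polynomial time}
A reduction from \textsc{Partition} excludes ratios below $3/2$ unless $\mathrm{P}=\mathrm{NP}$.
Harren, Jansen, Pr\"adel and van Stee~\cite{HJPS} obtained the ratio $5/3+\eps$.
G\'alvez et al.~\cite{Skewed} obtained $3/2+\eps$ for instances in which no item is large in both dimensions.
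Kenyon and R\'emila~\cite{KR} gave an asymptotic approximation scheme.
We use the algorithm NFDH of Coffman, Garey, Johnson and Tarjan, which packs the items on shelves in order of non-increasing height.

\begin{lemma}[See \cite{CGJT}]\label{lem:nfdh}
NFDH packs any set $F$ into height at most $2a(F)/W+h_{\max}(F)$.
If all items of $F$ have width at most $\omega<w$ and height at most $\zeta$, then it packs them into width $w$ and height at most $a(F)/(w-\omega)+\zeta$.
\end{lemma}

The second bound holds because each shelf but the last is filled to a width above $w-\omega$, with items at least as high as the next shelf.

\paragraph*{Pseudo-polynomial time}
The ratio was lowered from $3/2+\eps$~\cite{JT} to $7/5+\eps$ by Nadiradze and Wiese~\cite{NW}, then to $4/3+\eps$~\cite{GGIK,JR17}, and then to $5/4+\eps$~\cite{JR19}.
The lower bound was raised from $12/11$~\cite{AKPP} to $5/4$~\cite{HJRS}.
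Jansen, Rau and Tutas~\cite{JRT} proved the bounds $5/4+\eps$ and $5/4$ for Demand Strip Packing.
For guillotine packings there is a pseudo-polynomial approximation scheme~\cite{KLMSW}.

\subsection*{Methodology and Organization of this Paper}

We follow the plan of Jansen and Rau~\cite{JR19}.
An optimal packing is partitioned into boxes, and its upper part is shifted by $\OPT/4$.
The items higher than $\OPT/4$ are reordered along three horizontal lines, while the other items are sliced.
A dynamic program then finds the resulting structure.
Sorting two rows in opposite directions goes back to Nadiradze and Wiese~\cite{NW}, and gathering the items that occupy two rows at the ends resembles the three-machine schedules of Du and Leung~\cite{DL}.
We also use linear grouping~\cite{FL,KR}, the rounding of a vertex of an assignment polytope~\cite{LST}, and dual approximation~\cite{HS}.

In~\cite{JR19} the heights are rounded in order to bound the number of boxes, and an additional height of $\eps\OPT$ is needed to find gaps for the discarded items. We can afford neither, and we replace them by three new steps.

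In Sections~\ref{sec:simple} and~\ref{sec:general} we reorder the tall items of a box into a constant number of sorted runs, without rounding their heights.
In Section~\ref{sec:structure} we show that every sufficiently wide box that receives the extra height contains gaps of height exactly $\OPT/4$, whose total width is a constant fraction of the width of the box.
An averaging argument is too weak for this, because almost all columns could be overloaded by a tiny amount. Instead we compare the columns before and after the reordering by means of a linear function with bounded coefficients.
In Section~\ref{sec:algorithm} we give a dynamic program that handles pairs of sorted runs with unrounded heights. It processes the items by their distance from $\frac38\OPT$.

\section{The Simplified Case}\label{sec:simple}

In Sections~\ref{sec:simple} to~\ref{sec:structure} we fix a packing with integral coordinates and height at most $H\in\mathbb{N}$, the \emph{given packing}. We divide all heights by $H$, so that it lies in $[0,W]\times[0,1]$.
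Let $\omega=\lfloor\gamma W/k\rfloor$.
The at most $k$ items wider than $\omega$ are \emph{obstacles}. Every other item is \emph{tall} if its height exceeds $1/4$, and \emph{short} otherwise.
We assume $\omega\ge1$; the case $\omega=0$ is trivial and is treated in Lemma~\ref{lem:structure}.

A \emph{column} is a vertical strip $[x,x+1]\times\mathbb{R}$ with $x\in\mathbb{Z}$, and a \emph{slice} is the part of an item in one column.
An item \emph{crosses} a line if the line meets its interior. It crosses a position $x$ if it crosses the vertical line at $x$.
The absolute constants $\rho,\eta,c_0,\delta,\gamma$ are chosen in this order. The constants hidden in $\Oh(\eta)$ and $\Oh(\delta)$ do not depend on $\eta$ and $\delta$, respectively.

\paragraph*{Boxes}
Regard the lines $y=0$ and $y=1$ as two further obstacles.
In each column there is a gap, possibly of height $0$, between any two consecutive obstacles.
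A \emph{box} is a maximal rectangle formed by the gaps between the same two obstacles.
There are $\Oh(k)$ boxes, since each vertical side of an obstacle starts at most two.
A tall or short item that is not contained in a box crosses a vertical side of a box.
Such an item is \emph{pinned} if it is tall, and we discard it if it is short.
Each side is crossed by at most three pinned items, and the discarded items have total area $\Oh(k\omega)$.

The \emph{raising rule} moves an obstacle or pinned item up by $1/4$ if its center lies above $y=1/2$, and leaves it in place otherwise.
Everything above a raised item has a higher center, so the rule creates no overlap.
A box between an unraised and a raised obstacle is a \emph{main box}. Its height grows by $1/4$.
Each column meets exactly one main box, so the widths of the main boxes sum to $W$.
All other boxes are \emph{minor}. A minor box lies entirely below or entirely above $y=1/2$. It moves as a whole, together with the pinned items that meet it.

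\paragraph*{Rows}
Consider a main box with floor $f$ and ceiling $g$ in the given packing. Let $s=(f+1-g)/16$ and
\[
(\ell_1,\ell_2,\ell_3)=
\begin{cases}
(\frac14+2s,\ \frac12+s,\ \frac34) & \text{if } f\ge 1-g,\\[2pt]
(\frac14,\ \frac12-s,\ \frac34-2s) & \text{otherwise.}
\end{cases}
\]
Then $\ell_1\le f+\frac14$ and $\ell_3\ge g-\frac14$, and consecutive lines $y=\ell_r$ have distance $\frac14-s$.
Hence every tall item that meets the box crosses at least one of the three lines.
The items crossing $\ell_r$ form \emph{row $r$}. No two of them share a column.
An item has type $\ty B$, $\ty M$ or $\ty T$ if it belongs only to row $1$, $2$ or $3$, respectively. It has type $\ty{BM}$ if it belongs to rows $1$ and $2$ only, type $\ty{MT}$ if it belongs to rows $2$ and $3$ only, and type $\ty F$ if it belongs to all three rows.
Since $s\le1/16$, the center of a $\ty B$ item lies below $1/2$ and the center of a $\ty T$ item lies above $1/2$.
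We fill the empty positions of rows $1$ and $3$ with \emph{dummy} items of width $1$, height $0$ and type $\ty B$ or $\ty T$.

We will declare some items \emph{fixed} and permute the others within their rows.
A $\ty B$ item $b$ that is not fixed will stand on the floor, and we put $\mathrm{top}(b)=f+h(b)$. For a fixed $b$, let $\mathrm{top}(b)$ be its upper edge in the given packing.
An $\ty M$ item $m$ \emph{fits on} $b$ if $\mathrm{top}(b)+h(m)\le\ell_3$.
Symmetrically, $m$ \emph{fits under} a $\ty T$ item $t$ if $\mathrm{bot}(t)-h(m)\ge\ell_1$. Here $\mathrm{bot}(t)$ is the given lower edge of $t$ if $t$ is fixed, and $g-h(t)$ otherwise.
In the given packing, an $\ty M$ item fits on every $\ty B$ item and under every $\ty T$ item with which it shares a column, whether these are fixed or not.

In the simplified case only two rows matter.

\begin{lemma}\label{lem:two}
Let $p\le e\le e'$ be positions such that no item of row $1$ crosses $e$ or $e'$, and none inside $[e,e']$ is fixed or of type $\ty F$.
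Let $\mathcal M$ be a set of $\ty M$ and $\ty{BM}$ items inside $[p,e']$ that contains all $\ty{BM}$ items inside $[e,e']$.
If $p<e$, assume that $\mathcal M$ contains no $\ty{BM}$ item and that $[p,e]$ is covered by one fixed $\ty B$ item on which every item of $\mathcal M$ fits.

Place $\mathcal M$ from $p$ to the right without gaps: first the $\ty{BM}$ items, and then the $\ty M$ items by non-increasing height.
Sort the $\ty B$ items of $[e,e']$ by non-decreasing height and place them after the $\ty{BM}$ items.
Then each $\ty M$ item of $\mathcal M$ fits on every $\ty B$ item with which it shares a column.
\end{lemma}

\begin{proof}
The columns of the $\ty{BM}$ items contain no other item of rows $1$ and $2$. After deleting them from both arrangements we may assume that there are no such items.
Let $m\in\mathcal M$, and let $u$ be the total width of the items of $\mathcal M$ that are at least as high as $m$.
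In the given packing these items cover $u$ columns of $[p,e']$, and so at least $u-(e-p)$ columns of $[e,e']$.
The $\ty B$ items in these columns have height at most $\ell_3-f-h(m)$.
After sorting, $\ty B$ items of at most this height therefore cover $[e,p+u]$. The item $m$ ends at or before $p+u$.
\end{proof}

We also use the mirror images of this lemma, in which left and right, or rows $1$ and $3$, are exchanged.

\section{Reordering in the General Case}\label{sec:general}

A \emph{run} is a sequence of items of one type that stand side by side without gaps and are sorted by height.
A run of $\ty M$ items is \emph{low} if its items fit on all $\ty B$ items with which they share a column. It is \emph{high} if they fit under all such $\ty T$ items.

\begin{lemma}\label{lem:reorder}
The tall items of a main box can be permuted within their rows, without moving the pinned items, so that the following holds.
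\begin{enumerate}
\item[(a)] There are $\Oh(1)$ fixed items, among them the pinned ones. The other items form $\Oh(1)$ runs, and every run of $\ty M$ items is low or high.
\item[(b)] Let $i$ be a fixed item of row $2$. In each of the rows $1$ and $3$, the same items share a column with $i$ as before. The only exceptions are some $\ty M$ items that are not pinned, called \emph{exempt}. For them this holds in at least one of the two rows.
\end{enumerate}
\end{lemma}

\begin{proof}
\step{Step 1: Items of type $\ty F$.}
No other tall item shares a column with an $\ty F$ item.
So we can gather the unpinned $\ty F$ items in one run and shift the columns between them aside, without cutting a tall item or moving a pinned one.
This run divides the box into two parts, which we treat separately.

\step{Step 2: Segments.}
Whenever we fix an item $i$ of row $2$ that is not exempt, we also fix the items of rows $1$ and $3$ that cross one of its vertical sides. The remaining items of these rows above and below $i$ are sorted among themselves. This ensures (b) for $i$.

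Fix the pinned items, the first and the last $\ty{BM}$ item, and the first and the last $\ty{MT}$ item.
The fixed items of row $2$ divide the rest of the part into \emph{segments}.
Every fixed item that meets a segment crosses one of its ends.

Call a segment \emph{mixed} if it contains both $\ty{BM}$ and $\ty{MT}$ items.
Each end of a mixed segment is an item of one of these two types.
If both ends have the same type, we fix one item of the other type inside the segment.
Now every mixed segment lies between a $\ty{BM}$ item and an $\ty{MT}$ item.

\step{Step 3: Mixed segments.}
Let $[p,p']$ be a mixed segment, say with the $\ty{BM}$ item on its left.
Let $d\ge p$ be the first position that no item of row $3$ crosses, and let $e'\le p'$ be the last position that no item of row $1$ crosses.

Suppose first that some $\ty M$ item meets both $(p,d)$ and $(e',p')$. We fix it.
In the new segment on its left, row $3$ consists of a single $\ty T$ item, so this segment has no $\ty{MT}$ item. Likewise the new segment on its right has no $\ty{BM}$ item. Both segments are passed on to Step~4.

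Otherwise every $\ty M$ item lies inside $[p,e']$ or inside $[d,p']$.
The $\ty{BM}$ items lie inside $[p,e']$ and the $\ty{MT}$ items inside $[d,p']$.
We apply Lemma~\ref{lem:two}, with $e=p$, to the $\ty{BM}$ and $\ty M$ items inside $[p,e']$.
We apply its mirror image, with row $3$ and starting from $p'$, to the other items of row $2$.
The two groups do not collide, because their total width is at most $p'-p$.
The first gives a low run and the second a high run.

\step{Step 4: The other segments.}
By symmetry, let $[a,b]$ be a segment without $\ty{MT}$ items. All of its $\ty M$ runs will be low.
If one item of row $1$ covers the segment and crosses both ends, we simply sort the $\ty M$ items.
Otherwise let $e$ be the first and $e'$ the last position in $[a,b]$ that no item of row $1$ crosses.

An $\ty M$ item that crosses $e$ or $e'$ is fixed and declared exempt. We fix the items of row $3$ that cross its sides, and we sort the other items of row $3$ above it among themselves.
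The $\ty M$ items inside $[a,e]$ lie above a single fixed item and fit on it. We sort them and push them towards $a$. We treat $[e',b]$ in the same way.

If no item of row $2$ lies inside $[e,e']$, we sort row $1$ there.
Otherwise let $t$ be a $\ty{BM}$ item inside $[e,e']$ if there is one, and a highest $\ty M$ item inside $[e,e']$ if there is none.
Fix $t$, and let $p$ be its right side.
If an item of row $1$ crosses $p$, then $t$ has type $\ty M$ and fits on this item. By the choice of $t$, so does every item of row $2$ inside $[e,e']$.
Hence Lemma~\ref{lem:two} applies to the items of row $2$ inside $[p,e']$, with the first uncrossed position of row $1$ at or after $p$ in the role of $e$.
The items move towards $t$, so they stay clear of an exempt item at $e'$.
The part to the left of $t$ is symmetric.

Finally, we sort each remaining interval of row $3$.
There are $\Oh(1)$ segments, and each contributes $\Oh(1)$ fixed items and runs. The $\ty{BM}$ and $\ty{MT}$ items placed by Lemma~\ref{lem:two} can be sorted among themselves.
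\end{proof}

We next assign $y$-coordinates, in a form that an algorithm can guess.
A \emph{row container} is a rectangle with integral $x$-coordinates that holds items side by side.
They are sorted by height, they fill its width exactly, and they are all aligned with its bottom or all with its top. Its height is the height of an item.

Two row containers may overlap if they are \emph{interlocked} with parameters $(\lambda,\sigma)$. This means the following.
\begin{enumerate}
\item[(I1)] The lower container is bottom-aligned and the upper one is top-aligned. The top of the upper container is at least $\lambda+\sigma$ above the bottom of the lower one.
\item[(I2)] Two items from the two containers that share a column have total height at most $\lambda$.
\item[(I3)] We have $\lambda=\frac34+j\sigma$ for an integer $j$ with $|j|\le73$. Moreover, $\sigma=0$ or $\sigma$ is a power of two in $[\frac1{64H},1]$.
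\end{enumerate}

Let $X$ be a set of $\Oh(1)$ positions that contains the ends of the box, of all runs and of all fixed items.
We cut the runs at these positions, and an item that crosses one of them forms a piece on its own.
Each fixed item, and each piece without its dummies, becomes a row container.
A \emph{stretch} is the interval between two consecutive positions of $X$.

\begin{lemma}\label{lem:place}
These containers can be placed in the enlarged box so that the pinned items follow the raising rule and any two containers are disjoint or interlocked.
Let $J$ be a stretch that meets no fixed item, and let $A$ be the sum, over all types, of the largest height of an item of that type meeting $J$.
If $g-f+\frac14-A>0$, then all but $2\omega$ columns of $J$ meet an empty rectangle of at least this height.
\end{lemma}

\begin{proof}
Fixed items follow the raising rule, except that an exempt item is raised if and only if (b) holds for it in row $3$.
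The other containers of types $\ty B$, $\ty{BM}$ and $\ty F$ stand on the floor. Those of types $\ty T$ and $\ty{MT}$ hang from the new ceiling $g+\frac14$.
Then $\ty B$ containers end at or below $\ell_2$, and $\ty T$ containers start at or above $\ell_2+\frac14=\ell_3+s$.
Among the containers that are not fixed, those of type $\ty{BM}$ end at or below $\ell_3$, and those of type $\ty{MT}$ start at or above $\ell_1+\frac14\ge\ell_2$.

Let $i$ be a fixed item of row $2$.
In a row where (b) holds, the containers below or above $i$ consist of items that were below or above $i$ before. Those of row $1$ have not moved up, and those of row $3$ have moved up by at least $1/4$. So they do not overlap $i$, whether or not $i$ is raised.
If (b) fails in row $1$, then $i$ is raised and starts at or above $\ell_2$. If it fails in row $3$, then $i$ is not raised and ends at or below $\ell_3$.

It remains to place the pieces of the $\ty M$ runs. By symmetry we consider a low run.
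Let $\lambda_0=\ell_3-f$, so that $|\lambda_0-\frac34|\le18s$.
If $s=0$, put $\sigma=0$ and $\lambda=\lambda_0=\frac34$.
Otherwise $s\ge\frac1{16H}$. Let $\sigma$ be the power of two in $(s/4,s/2]$, and let $\lambda$ be the least element of $\frac34+\sigma\mathbb Z$ that is at least $\lambda_0$.
Then (I3) holds, and $\ell_3\le f+\lambda+\sigma\le\ell_3+s$.

We put each piece on the highest container of row $1$ below it, or on the floor.
If its top would then exceed $f+\lambda+\sigma$, we lower its top to this value instead and interlock it with the unfixed $\ty B$ containers below it. Condition (I2) holds because the run is low.
The piece does not overlap a fixed $\ty B$ item. Indeed, if it shares a column with such an item, then all of its items do, and they all fit on it.
It also stays below $\ell_3+s$, and hence below row $3$.

Apart from the first and last $\omega$ columns, $J$ meets only containers that lie inside $J$.
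Each of these touches the floor or the ceiling, or is at most as far from it as one container made of items that meet $J$.
The space between the lower and the upper containers is the required rectangle.
\end{proof}

\section{Structure Result}\label{sec:structure}

We now add the short items. At first they are cut into slices, which may be moved independently.
A rectangle \emph{holds} a set of slices if they can be stacked in its columns.
A \emph{slot} is an empty rectangle of height exactly $1/4$.

\begin{lemma}\label{lem:slots}
There are constants $\eta>0$ and $c_0$ such that every enlarged main box of width $w\ge c_0\omega$ has room for
\begin{itemize}
\item $\Oh(1)$ row containers with its tall items,
\item $\Oh(1)$ rectangles that hold all slices of its short items, and
\item $\Oh(1)$ slots of total width at least $\eta w/3$.
\end{itemize}
All of these are disjoint, except for interlocked containers.
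\end{lemma}

\begin{proof}
We take $\eta$ small and then $c_0$ so large that all terms $\Oh(\omega)$ are negligible compared with $\eta w$.
Let $h_0=g-f$.
Apply Lemma~\ref{lem:reorder}. Let $P(x)$ be the total height of the tall items in column $x$ of the box, and let $d(x)=4(h_0-P(x))$.
The reordering does not change $\sum_x d(x)$.

Call a slice of a short item \emph{critical} if its height exceeds $\frac14-\eta$, and let $V$ be the number of critical slices in the box.
A column of the given packing has at most four of them, so $V\le4w$.
By area, $V(\frac14-\eta)\le\sum_x(h_0-P(x))$. Therefore
\begin{equation}\label{eq:V}
V\le\sum_x d(x)+16\eta w.
\end{equation}

\step{Step 1: Cells and stretches.}
Cut the box at the ends of all runs and fixed items, and wherever the heights in a run pass a multiple of $1/100$.
We call the resulting intervals \emph{cells}. Their number is bounded by a constant that does not depend on $\eta$.
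In a cell that meets no fixed item, the heights of each type vary by at most $1/100$, so $d$ varies by at most $0.12$.

We will apply Lemma~\ref{lem:place} with a set $X$ that contains the ends of the cells and all positions where the heights in a run pass a multiple of $\eta/12$.
Then all but $\Oh(\omega)$ columns $x$ have a free interval of height at least
\begin{equation}\label{eq:free}
h_0+\tfrac14-P(x)-\tfrac\eta4=\tfrac14\bigl(d(x)+1-\eta\bigr)
\end{equation}
in one of the empty rectangles, provided this number is positive.
Such a column has room for $r(x)=\max\{0,\lfloor d(x)+1-\eta\rfloor\}$ slices of height $1/4$.
Note that $r(x)\le4$ and $r(x)\ge d(x)-\eta$.

\step{Step 2: Critical slices.}
We show that the empty rectangles hold all critical slices together with $\lfloor\eta w/2\rfloor$ \emph{placeholders}, which are slices of height exactly $1/4$.
This is clear if $\sum_x r(x)\ge V+\eta w$. So assume the opposite.

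By~\eqref{eq:V}, the nonnegative numbers $r(x)-d(x)+\eta$ then sum to at most $18\eta w$, and $|\sum_x r(x)-V|=\Oh(\eta)w$.
Hence all but $\Oh(\eta)w$ columns satisfy $|r(x)-d(x)|\le0.1$. We call these columns regular.
Let $\mathcal C$ be the set of cells that contain a regular column and meet no fixed item. They cover all but $\Oh(\eta)w$ columns.
All regular columns of a cell $C\in\mathcal C$ have the same value $r(x)=r_C$. We have
\begin{equation}\label{eq:cells}
|r_C-d(x)|\le0.22\ \text{ for all $x$ in $C$},
\qquad\text{and}\qquad
\Bigl|\sum_{C\in\mathcal C}w(C)r_C-V\Bigr|=\Oh(\eta)w .
\end{equation}
The first inequality remains true if items of the same type are permuted inside $C$.

We define \emph{classes} of slices. Class $0$ consists of the critical slices.
For each $C\in\mathcal C$ and each type of tall item occurring in $C$, one class consists of the slices of the \emph{inner} items of that type. These are the items inside $C$ at distance at least $\omega$ from both of its ends.
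Let $K$ be an absolute upper bound on the numbers of cells and classes.

For each column $x$ of the box in the \emph{given} packing, let the vector $v(x)$ count its slices in each class.
For $C\in\mathcal C$, let the vector $u(C)$ have the entry $r_C$ for class $0$, the entry $1$ for the classes of $C$, and $0$ elsewhere.
All these vectors lie in $\Omega=\{0,\dots,4\}^K$.
Counting the slices of each class in both arrangements and using~\eqref{eq:cells}, we get
\begin{equation}\label{eq:marginals}
\Bigl\|\sum_x v(x)-\sum_{C\in\mathcal C}w(C)u(C)\Bigr\|_\infty=\Oh(\eta)w .
\end{equation}

Let $\rho>0$ be a constant, which we fix below.
Let $q_c$ be the height of the $\lceil\rho w\rceil$-th lowest slice of class $c$, or $0$ if the class has fewer slices.
Put $S=\{v\in\Omega: q\cdot v\le h_0\}$.
In each class, fewer than $\rho w$ slices are lower than $q_c$. Hence $v(x)\in S$ for all but $K\rho w$ columns.

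\step{Claim.} If $\rho$ and $\eta$ are chosen suitably, some cell $C\in\mathcal C$ has $u(C)\in S$ and $w(C)\ge4\rho w$.

\step{Proof of the claim.}
A suitable multiple of $v\mapsto q\cdot v-h_0$ is an affine function $\varphi$ with $\varphi\le0$ on $S$ and $\varphi\ge1$ on $\Omega\setminus S$.
There are only finitely many subsets of $\Omega$. For each subset that admits such a function, we choose one once and for all.
So we may assume $|\varphi|\le D$ on $\Omega$, where $D\ge1$ depends only on $K$.
Put $\rho=1/(10DK)$. Then
\[
\sum_x\varphi(v(x))\le DK\rho w=w/10 .
\]
If $w'$ is the total width of the cells with $u(C)\in S$, then
\[
\sum_{C\in\mathcal C}w(C)\varphi(u(C))\ge w-\Oh(\eta)w-(D+1)w' .
\]
By~\eqref{eq:marginals} the two sums differ by $\Oh(\eta)w$.
For small $\eta$ we get $(D+1)w'\ge0.8w$. Hence one of these cells has width at least $0.4w/(DK)=4\rho w$. \hfill$\lhd$

\smallskip
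Fix such a cell $C$.
Each of its classes has at least $\lceil\rho w\rceil$ slices. If $r_C\ge1$, then so does class $0$, by~\eqref{eq:cells}.
Call a slice of class $c$ \emph{marked} if its height is at most $q_c$.
We re-sort the inner items of each type in $C$ by non-decreasing height from left to right, and we update $P$, $d$ and $r$.
Then $\rho w-\Oh(\omega)$ consecutive columns meet only marked tall slices.
We choose $X$ as in Step~1 for the new runs, and we add the ends of the marked parts to it.

The re-sorting may violate (I2), but no interlocking is needed inside $C$.
By~\eqref{eq:cells}, the largest heights of the types in $C$ sum to less than $h_0+\frac14$.
So the $\ty M$ containers inside $C$ can be stacked directly on row $1$ without reaching row $3$.
An $\ty M$ item that crosses an end of $C$ shares no column with an inner item, and it is placed as before.
Thus the conclusion of Lemma~\ref{lem:place} still holds.

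Since $u(C)\in S$, the empty rectangles in the marked part have height at least $r_Cq_0+\frac14$.
We choose $\lfloor\rho w/5\rfloor$ of their columns.
Each receives $r_C\le4$ marked critical slices and still has room for one slice of height $1/4$.
By~\eqref{eq:cells}, this makes $r_C+1\ge d(x)+\frac34$ places in such a column.
All but $\Oh(\omega)$ of the other columns have $r(x)\ge d(x)-\eta$ places.
By~\eqref{eq:V}, the total number of places is at least
\[
V-17\eta w+\tfrac3{20}\rho w-\Oh(\omega),
\]
which is at least $V+\eta w$ if $\eta\le\rho/200$.
The places that are not taken by marked slices accept any slice of height at most $1/4$. This completes Step~2.

\step{Step 3: The other slices.}
We add the remaining slices one at a time, wherever they fit. Each has height at most $\frac14-\eta$.
Suppose that one of them fits nowhere.
By~\eqref{eq:free}, the tall items, slices and placeholders then have total height at least $h_0+\frac34\eta$ in all but $\Oh(\omega)$ columns.
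But their total area is at most $h_0w+\eta w/8$, a contradiction.

Finally, in each rectangle we move the placeholders to the top of their columns and sort the columns by their number of placeholders.
This splits the rectangle into $\Oh(1)$ slots and $\Oh(1)$ rectangles that hold the slices.
The slots have total width $\lfloor\eta w/2\rfloor\ge\eta w/3$.
\end{proof}

In the next two lemmas we may lose a small fraction $\delta$ of the area of the short items, but no height.

\begin{lemma}\label{lem:minor}
A minor box of width $w$ and height $h$ has room for $\Oh(1)$ row containers with its unpinned tall items and for $\Oh(1)$ rectangles, all disjoint. The rectangles hold the slices of its short items, except for an area of $\Oh(\delta)wh+\Oh(\omega)$.
\end{lemma}

\begin{proof}
Each column meets at most one tall item.
We discard the slices in the at most $2\omega$ columns of the pinned items.
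In the other columns we put the tall item on the floor and the slices on top of it.
We sort these columns by non-increasing height of their tall item, keeping the columns of each item together.

Let $m=\lceil\delta w\rceil$. Without cutting a tall item, split the sequence into groups of between $m$ and $m+\omega$ columns, where the last group may be smaller.
The tall items of each group form a row container, with an empty rectangle above it.
The slices from any column of a group fit into a column of the rectangle of the next group.
We move $m$ columns of slices in this way from each group except the last two. The remaining $\Oh(\delta)w+\Oh(\omega)$ columns of slices are discarded.
\end{proof}

An \emph{area container} has an integral width $w>\omega$ and height $j\zeta$. Here $\zeta\in[1/H,1]$ is a power of two and $j\le2/\delta$ is a positive integer.
It accepts items of width at most $\omega$ and height at most $\zeta$.
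Item $i$ has \emph{size} $w(i)\lceil n\,h(i)/\zeta\rceil$ in this container, and the total size may be at most $(w-\omega)(j-1)n$.
By Lemma~\ref{lem:nfdh}, such a set of items can be packed into the container.
Conversely, rounding up adds at most $n\omega$ to the total size. So any set of accepted items, or of fractions of them, respects the size bound if its area is at most
\begin{equation}\label{eq:area}
(w-\omega)(j-1)\zeta-\omega\zeta .
\end{equation}

\begin{lemma}\label{lem:convert}
Suppose that a rectangle of width $w$ and height $h\le5/4$ holds slices of short items.
Then it contains $\Oh(1)$ disjoint containers to which these slices can be assigned fractionally, except for an area of $\Oh(\delta)wh+\Oh(\omega)$. At this stage the row containers need not be full.
\end{lemma}

\begin{proof}
Let $\zeta$ be the power of two in $(\delta h/2,\delta h]$.
Each column has at most $2/\delta$ slices higher than $\zeta$.
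We sort these slices by non-increasing height and split them into $\Oh(1)$ groups of $\lceil\delta^2w\rceil$ slices, where the last group may be smaller.
We discard the first group and move every other slice to the place of a slice of the preceding group.
Each place is then shrunk to the largest height in the group of its new occupant.

The columns now show only $\Oh(1)$ different patterns of places. We sort them by pattern.
Each pattern gives $\Oh(1)$ row containers and one empty rectangle above them.
These empty rectangles have at least the total area of the slices of height at most $\zeta$.
We round their heights down to multiples of $\zeta$ and use them as area containers, omitting those that cannot take any item.
By~\eqref{eq:area}, this loses an area of at most $2\zeta w+\Oh(\omega)$.
\end{proof}

\begin{lemma}[Structure Lemma]\label{lem:structure}
Suppose that the items can be packed into height $H$, and divide all heights by $H$.
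Then the items can be distributed, uncut, among $\Oh(k)$ row and area containers inside $[0,W]\times[0,\frac54]$. Among these containers, $\Oh(k)$ pairs are interlocked and all other pairs are disjoint.
\end{lemma}

\begin{proof}
Every obstacle gets its own row container. If $\omega=0$, there are no other items and we are done.

\step{Step 1: The boxes.}
Apply the raising rule.
Apply Lemma~\ref{lem:slots} to the main boxes of width at least $c_0\omega$, and Lemma~\ref{lem:minor} to the minor boxes.
In the other main boxes we apply Lemmas~\ref{lem:reorder} and~\ref{lem:place} and discard the short items. These boxes have total width $\Oh(k\omega)$.
Now all tall items are in containers, and there are $\Oh(k)$ slots of total width at least $\eta W/3-\Oh(k\omega)$.

\step{Step 2: Whole short items.}
Apply Lemma~\ref{lem:convert} to all rectangles that hold slices.
This assigns the short items fractionally to $\Oh(k)$ containers, and discards an area of $\Oh(\delta)W+\Oh(k\omega)$ in total.

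Consider the polytope of all such fractional assignments.
It has one equation for each item, one inequality for each container, and one inequality that bounds the discarded area.
At a vertex, all but $\Oh(k)$ items have a single positive variable.
We discard these $\Oh(k)$ items as well. Their area is $\Oh(k\omega)$.
Now every short item is either discarded or assigned to one container.

\step{Step 3: The discarded items.}
Split each slot into a left and a right half.
The left halves become row containers for the discarded items higher than $1/8$.
The right halves become area containers with $\zeta=1/8$ and $j=2$ for the other discarded items.
We fill them greedily.
A half of width $w$ takes an area of at least $w/8-\Oh(\omega)$ before an item fails to fit.
So each of the two kinds of items has an area of $\eta W/48-\Oh(k\omega)$ available.

Recall that $k\omega\le\gamma W$. We choose $\delta$ small compared with $\eta$, and then $\gamma$ small enough. Then the available area exceeds the discarded area $\Oh(\delta)W+\Oh(k\omega)$, and all items are placed.
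Finally we sort the items in each row container for short items and shrink it to their total width and largest height. Empty containers are dropped.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We describe a test that, for an integer $H$, either fails or returns a packing of height at most $\frac54H$. It does not fail if $H\ge\OPT$.
A binary search over $H\le\sum_i h(i)$ then finds a successful value $H\le\OPT$.
As before, we divide all heights by $H$.

\step{Step 1: Guessing the containers.}
For each of the $\Oh(k)$ containers of Lemma~\ref{lem:structure} we guess its kind and its $x$-coordinates.
For a row container we guess its height, its alignment and its sorting direction. For an area container we guess $\zeta$ and $j$.
We also guess the interlocked pairs with their parameters, and the order of the containers by the height of their centers.
Since $k\le n$ and $\log H=\Oh(N)$, there are $(NW)^{\Oh(k)}$ possibilities.

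The $y$-coordinates are not guessed. We find them by solving a system of linear inequalities.
It requires that all containers lie in $[0,W]\times[0,\frac54]$ and that interlocked pairs satisfy (I1). For any other two containers that share a column, the earlier one in the order must lie below the later one.
For the correct guess this system is feasible.

\step{Step 2: Checks for interlocked pairs.}
Consider an interlocked pair with parameters $(\lambda,\sigma)$.
For an item $i$ let $\tilde h(i)=\sigma\lfloor h(i)/\sigma\rfloor$ if $\sigma>0$, and $\tilde h(i)=h(i)$ if $\sigma=0$.
For each value $y\in\{\tilde h(i):i\in\items\}$ we introduce one \emph{check}:
\begin{quote}
No item of height at least $y$ in the upper container shares a column with an item of height more than $\lambda-y$ in the lower container.
\end{quote}
Both containers are sorted and full. So the check depends only on two numbers, the total widths of these two sets of items.

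By (I2), the assignment from Lemma~\ref{lem:structure} passes all checks.
Conversely, suppose that all checks are passed, and let $i$ be an item of the upper container.
Every item of the lower container that shares a column with $i$ has height at most $\lambda-\tilde h(i)\le\lambda+\sigma-h(i)$. By (I1), the two items do not overlap.

\step{Step 3: The dynamic program.}
We process the items in order of non-increasing distance $|h(i)-\frac38|$. For each item we try all containers that accept it.
The state stores the total size in each area container.
For each row container it stores two counters: the total width of its items higher than $3/8$, and the total width of its other items.
States that exceed a capacity are dropped. At the end we require every row container to be full.

Let $y$ be any threshold. The total width of the items of a row container with height at least $y$, or more than $y$, can be read off when the sweep reaches the distance $|y-\frac38|$.
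If $y>\frac38$, it is the first counter. Otherwise it is the width of the container minus the second counter.
Depending on the case, we read it just before or just after the items at exactly this distance.

Hence the two numbers of a check become known at the distances $|y-\frac38|$ and $|\lambda-y-\frac38|$.
By (I3), these distances differ by at most $|\lambda-\frac34|\le73\sigma$.
If $\sigma>0$, the values $y$ are multiples of $\sigma$. If $\sigma=0$, only two values $y$ have any given distance.
In both cases, at any time each pair has only $\Oh(1)$ checks for which exactly one number is known.
We keep these numbers in the state, and we drop the state as soon as a check fails.

A state thus consists of $\Oh(k)$ integers, each of size $\Oh(nW)$.
The dynamic program runs in time $(NW)^{\Oh(k)}$, and it finds a valid assignment if there is one.

\step{Step 4: The packing.}
We sort and align the items in each row container and pack each area container with NFDH.
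By Steps~1 and~2 no two items overlap, and the height is at most $\frac54H$ in the original scale.
Pushing the items down makes the coordinates integral.

\medskip
This proves Theorem~\ref{thm:main}. Corollary~\ref{cor:narrow} is the case $k=1$.

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Let $k_0=\lceil e^{1/(\gamma\alpha)}\rceil$ and $\mu=\gamma/k_0$.
Suppose that the instance $\items\setminus F$ has parameter $k>k_0$.
Then for each $j\le k_0$, its $(j+1)$-th widest item is wider than $\gamma W/j\ge\mu W$. This item is not in $F$, so its height is at least $\alpha L$.
Hence
\[
a(\items)>\gamma\alpha LW\sum_{j=1}^{k_0}\frac1j\ \ge\ LW,
\]
which contradicts the definition of $L$. So $k\le k_0$.
We pack $\items\setminus F$ by Theorem~\ref{thm:main} and put $F$ on top by Lemma~\ref{lem:nfdh}.
\end{proof}

\section{Conclusion}

We have shown that the ratio $5/4$ can be attained exactly, with an exponent that is linear in the number $k$ of wide items.
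Hence the optimal pseudo-polynomial ratio is exactly $5/4$ for narrow items, and more generally whenever no item is both wide and flat.

The case of many wide and flat items is still open.
The known methods~\cite{NW,JR19} combine such items into a few stacks, at the price of a small additional height over a long part of the strip.
Our reordering may create columns that use the full height $\frac54\OPT$, and the additional height cannot pass over them.
A solution for all instances might come from confining these columns to a single narrow interval.
It would also be interesting to extend Theorem~\ref{thm:main} to rotations and to contiguous moldable jobs.

\end{document}
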